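\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}
\title{On the Many-User Capacity of Linear Computation with Unknown Channel Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver computes the sum of $K$ messages over a Gaussian multiple access channel whose phases are constant but unknown to the senders. For arbitrary encoders and decoders, the computation rate is shown to be at most $(2/K)\log(1+2KP)$, where $P$ is the power of each sender. For many senders at a fixed total power $KP\ge 50$, homologous codes combined with a shared dictionary are shown to achieve $(2-o(1))\log(1+KP)/K$. With many senders and high total power, computation is therefore exactly twice as fast as decoding all messages. For the finite-field counterpart of the channel, and for an odd-characteristic sum over the binary modulo-two adder, the inner and outer bounds meet as $K\to\infty$. The converse technique also shows that the gain over decoding all messages stays bounded under arbitrarily small phase errors, and when the receiver may choose the nonzero coefficients of the sum after seeing the phases.
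\end{abstract}

\section{Introduction}
Suppose that $K$ senders, each with power $P$, share a Gaussian multiple access channel (MAC), and that the receiver wants only the sum of their messages over a finite field. The receiver can always decode every message and add the results. With channel gains of unit modulus, the best rate per sender of this plug-in approach is $(1/K)\log(1+KP)$~\cite{EGK}. K\"orner and Marton~\cite{KM} discovered in a source coding problem that a common linear code can beat the plug-in approach, and Nazer and Gastpar~\cite{NG07,NG11} carried the idea over to channels. When the signals arrive in phase, their compute--forward scheme achieves $\log(1/K+P)$, which does not vanish with $K$ if $P>1$. Nested coset codes~\cite{PP} and their refinement, homologous codes~\cite{Lim,SLK}, extend this scheme to general channels.

Sen, Lim, and Kim~\cite{SLK} determined the rate region of random homologous codes under optimal decoding when the desired combination is matched to the channel. They asked which rates and which schemes are optimal once the encoders are also unrestricted. The question is most pressing when the senders cannot arrange a match, since the benefit of computation depends on it~\cite{KND}. In a wireless network, for example, the signals arrive in phase only if every sender learns its own phase and undoes it.

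Lattice codes are known to be fragile in this respect. Niesen and Whiting~\cite{NW} proved that, for almost all gains, they give at most two degrees of freedom in a network of $K$ senders and $K$ relays. They also showed that other codes give $K$ degrees of freedom if the senders know the gains, and left open what is possible without that knowledge. Shmuel, Cohen, and Gurewitz~\cite{SCG} showed that lattice compute--forward degenerates as $K$ grows. These results concern one family of codes. Among the tools for arbitrary codes, the cut-set bound $\log(1+P)$ is blind to the phases, and the aligned image sets bound~\cite{DJ} relies on gains that vary from symbol to symbol. Noncoherent schemes for over-the-air computation~\cite{GS,DCL} estimate the sum from received energy and are analyzed in terms of distortion, not capacity.

In this paper, we determine how much computation is worth when the senders do not know their phases, with no restriction on the code. The answer for many senders is a \emph{factor of two} over the plug-in approach (Theorems~\ref{thm:main} and~\ref{thm:ff}). Homologous codes attain it, so in this setting they are asymptotically optimal among all codes.

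Both directions come from the identity $e^{\ii\pi/3}+e^{-\ii\pi/3}=1$, by which two copies of a signal can look like one. For the outer bound, we split the interferers of a sender into two groups and observe that sender once in each group. The sum of the two observations is a legitimate channel output in which the sender is present once but has been counted twice. The discrepancy reveals its message, so on average each observation must carry half of the message. The inequalities behind this argument are relatives of entropic sumset inequalities~\cite{KV,Ruzsa}. Fictitious observations were used for a different computation problem in~\cite{KHN}.

For the inner bound, all senders pick words from one dictionary of size $N$. The receiver learns which words were sent but not who sent them, which costs $\log(N/K)$ per word while each sender conveys $\log N$. Since the receiver cannot count repeated words, $N$ must exceed $K^2$, and the ratio of the two quantities is two. A shared dictionary is the basis of type-based and unsourced multiple access~\cite{MT,Pol}, and has been used for computation in~\cite{Qiao,Kri}. Our contribution on this side is to combine it with a homologous code so that the sum is recovered exactly, at a rate that meets the outer bound.

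Section~\ref{sec:def} sets up the problem and Section~\ref{sec:main} states the main result. Sections~\ref{sec:inner} and~\ref{sec:outer} prove the inner and outer bounds. Section~\ref{sec:ext} extends the converse to small phase errors and to adaptive coefficients.

Our notation mostly follows~\cite{EGK}. We write $[K]=\{1,\ldots,K\}$, $\T$ for the complex unit circle, and $\T_6$ for the set of sixth roots of unity. The indicator vector of a set $B$ is $1_B$, and $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell_1$ norms. The circularly symmetric Gaussian distribution is denoted by $\CN$. Logarithms are natural.

\section{Formal Statement of the Problem}
\label{sec:def}
Consider the Gaussian MAC over $n$ channel uses
\begin{equation}
\label{eq:ch}
Y=\sum_{k=1}^K g_kX_k+Z,\qquad Z\sim\CN(0,I_n).
\end{equation}
The gains $g=(g_1,\ldots,g_K)$ are constant over the block. They are known to the receiver but not to the senders. The messages $M_1,\ldots,M_K$ are independent and uniform on $\Fq^m$, and the receiver wants
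\[
S:=M_1+\cdots+M_K .
\]
A \emph{computation code} of rate $R=(m/n)\log q$ consists of encoders $X_k=x_k(M_k)\in\mathbb{C}^n$ with $\|X_k\|^2\le nP$ and a decoder $\hat S=\hat s(Y,g)$. Let $P_e^{(n)}(g)=\P(\hat S\ne S)$.

We use two models of uncertainty. For a set $\Gc$ of gains, the computation capacity $C_K(P,\Gc)$ is the supremum of the rates at which $\sup_{g\in\Gc^K}P_e^{(n)}(g)$ can be made to vanish as $n\to\infty$. For a distribution $\mu$, the capacity $C_K(P,\mu)$ is defined by requiring $\E P_e^{(n)}(G)$ to vanish, where $G_1,\ldots,G_K$ are i.i.d.\ according to $\mu$. If $\mu$ is supported on $\Gc$, then
\begin{equation}
\label{eq:order}
C_K(P,\Gc)\le C_K(P,\mu).
\end{equation}
We prove inner bounds in the first model and outer bounds, except for Theorem~\ref{thm:adapt}, in the second.

We also consider the noiseless channel $Y=\sum_k g_kX_k$ over a finite field $\F$, with $X_k\in\F^n$ and $g_k\in\Gc\subseteq\F^*$. Its computation capacity is denoted by $C_K(\F,\Gc)$. The fields $\F$ and $\Fq$ need not be related.

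\begin{remark}
Any fixed combination with nonzero coefficients reduces to $S$ by relabeling the messages. Our inner bounds hold for every fixed $q$ and do not use the receiver's knowledge of $g$. Our outer bounds hold even if $q$ varies with $n$.
\end{remark}

\section{Main Result}
\label{sec:main}
We begin with the Gaussian channel. The set $\T$ models a complete lack of phase synchronization, and $\T_6$ models a sixfold phase ambiguity.

\begin{theorem}
\label{thm:main}
For every $K$ and $P$,
\begin{equation}
\label{eq:up}
C_K(P,\T)\le C_K(P,\T_6)\le\frac{2}{K}\log(1+2KP).
\end{equation}
Moreover, let $K\to\infty$, with $P$ allowed to depend on $K$. Then
\begin{equation}
\label{eq:low}
C_K(P,\Gc)\ge\frac{2-o(1)}{K}\log(1+KP)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $\Gc=\T$, $KP\ge50$, and $\log(KP)=o(\log K)$;
\item $\Gc=\T_6$, $KP\to\infty$, and $P$ is bounded.
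\end{enumerate}
\end{theorem}

Call $KC_K/\log(1+KP)$ the \emph{computation gain}. By Theorem~\ref{thm:main}, it tends to $2$ in both cases whenever $KP\to\infty$. At a fixed total power $KP=Q\ge50$, every limit point of $KC_K(P,\T)$ lies between $2\log(1+Q)$ and $2\log(1+2Q)$, which are less than two bits apart. At a fixed power per sender, $C_K(P,\T_6)\sim(2\log K)/K$.

Without noise, the bounds meet.

\begin{theorem}
\label{thm:ff}
Suppose that either 1) $|\F|\ge3$ and $\Gc=\F^*$, or 2) $\F=\F_2$, $\Gc=\{1\}$, and $q$ is odd. Then $KC_K(\F,\Gc)\le2\log|\F|$ for every $K$, and
\[
\lim_{K\to\infty}KC_K(\F,\Gc)=2\log|\F|.
\]
\end{theorem}

The plug-in rate for these channels is $(\log|\F|)/K$, so the gain is again two. The second case is an ordinary discrete memoryless MAC without any uncertainty. There the mismatch lies between the characteristic of the channel and that of the desired sum.

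We prove both theorems in two steps: 1) Section~\ref{sec:inner} gives one construction that yields all the inner bounds, and 2) Section~\ref{sec:outer} gives one inequality that yields all the outer bounds.

\section{An Inner Bound}
\label{sec:inner}
The code has two layers. The inner layer tells the receiver how often each word of a shared dictionary was sent, with few errors. The outer layer is a homologous code that corrects these errors and turns the counts into $S$.

\begin{definition}
\label{def:dict}
An $(\ell,N,\e)$ \emph{dictionary ensemble} for $\Gc$ consists of random words $c_1,\ldots,c_N$ of length $\ell$ and a list decoder. The symbols of the words are i.i.d., distributed as $\CN(0,P')$ with $P'<P$ on the Gaussian channel and uniformly on the finite-field channel. Sender $k$ transmits $c_{J_k}$, where $J_1,\ldots,J_K$ are i.i.d.\ uniform on $[N]$. The decoder sees the output and the dictionary, but not $g$, and returns a set $\hat B\subseteq[N]$ with $|\hat B|\le K$. With $v_j=|\{k\colon J_k=j\}|$, we require
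\[
\E\|v-1_{\hat B}\|_1\le\e\quad\text{for every }g\in\Gc^K .
\]
\end{definition}

Note that $\e$ bounds the expected total number of errors, not the number per sender.

\begin{lemma}
\label{lem:dict}
Fix $\gamma\in(0,1/10]$, and let $N=\lceil K^{2+\gamma}\rceil$ and $Q=KP'$. As $K\to\infty$, there are $(\ell,N,\e_K)$ dictionary ensembles with $\e_K\to0$ and
\[
\ell=\left\lceil(1+2\gamma)\frac{K\log K}{C_0}\right\rceil
\]
in each of the following cases:
\begin{enumerate}
\item $\Gc=\T$ and $C_0=\log(1+Q)$, provided that $Q\ge49$ and $\log Q=o(\log K)$;
\item $\Gc=\T_6$ and $C_0=\log(1+Q/12)$;
\item the channel is over a fixed field $\F$, $\Gc\subseteq\F^*$, and $C_0=\log|\F|$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:dict} in Appendix~\ref{app:dict}. The next proposition supplies the outer layer.

\begin{proposition}
\label{prop:inner}
Let $\Gc$ be $\T$, $\T_6$, or a subset of $\F^*$. If there is an $(\ell,N,\e)$ dictionary ensemble for $\Gc$ with $0<\e\le1/4$, then the computation capacity is at least
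\begin{equation}
\label{eq:rate}
\frac{\log N-4\e\log(3N/\e)}{\ell}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Assume that \eqref{eq:rate} is positive. We code over $T$ blocks, so that $n=T\ell$, and let $T\to\infty$ with everything else fixed. Set
\[
d=\lfloor2\e T\rfloor,\qquad
s=\left\lceil\frac{4\e T\log(3N/\e)+\sqrt T}{\log q}\right\rceil,\qquad
m=\left\lfloor\frac{T\log N-\sqrt T}{\log q}\right\rfloor-s .
\]
The rate then tends to \eqref{eq:rate}. Let $\Bc\subset\{0,1\}^{NT}$ consist of the $N^T$ vectors with exactly one $1$ in each block of $N$ coordinates. Matrices over $\Fq$ act on integer vectors after reduction modulo the characteristic $p$ of $\Fq$. The code is generated as follows.
\begin{enumerate}
\item Draw $T$ independent dictionaries, uniformly random matrices $\Phi_1\in\Fq^{m\times NT}$ and $\Phi_2\in\Fq^{s\times NT}$, and uniformly random dithers $D_1,\ldots,D_K\in\Fq^s$. Write $\Phi u=(\Phi_1u,\Phi_2u)$.
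\item To message $M_k$, assign a vector $u_k$ drawn uniformly from $\{u\in\Bc\colon\Phi u=(M_k,D_k)\}$, or from $\Bc$ if this set is empty.
\item In block $t$, sender $k$ transmits the word of dictionary $t$ selected by the $t$-th block of $u_k$. If the resulting codeword violates the power constraint, it transmits zero instead.
\end{enumerate}
Steps 1 and 2 describe a homologous code in parity-check form, with a linear structure $\Phi$ common to all senders and with shaping set $\Bc$.

The receiver runs the list decoder on each block and concatenates the indicator vectors into $\hat v\in\{0,1\}^{NT}$. It looks for an integer vector $z$ with $\|z\|_1\le d$ and $\Phi_2(\hat v+z)=\sum_kD_k$, and declares $\hat S=\Phi_1(\hat v+z)$.

Let $v=\sum_ku_k$ over the integers, and consider the events
\begin{align*}
\Ec_1&=\{\Phi u_k\ne(M_k,D_k)\text{ for some }k\},\\
\Ec_2&=\{\Phi_2z=0\text{ for some integer }z\not\equiv0\ (\mathrm{mod}\ p)\text{ with }\|z\|_1\le2d\},\\
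\Ec_3&=\{\text{some sender violates the power constraint}\},\\
\Ec_4&=\{\|v-\hat v\|_1>d\}.
\end{align*}
If none of them occurs, then $z=v-\hat v$ is a solution and every solution agrees with it modulo $p$. Hence $\hat S=\Phi_1v=S$.

For distinct $u,u'\in\Bc$, we have $\P(\Phi u=\Phi u')=q^{-(m+s)}$. The leftover hash lemma~\cite{HILL} then states that, for $u$ uniform on $\Bc$, the total variation distance of $\Phi u$ from the uniform distribution is on average over $\Phi$ at most
\[
\sqrt{q^{m+s}/|\Bc|}\le e^{-\sqrt T/2}.
\]
At a cost of $Ke^{-\sqrt T/2}$ in probability, we may therefore assume that the $u_k$ are i.i.d.\ uniform on $\Bc$, independent of $\Phi$ and the dictionaries, and that $(M_k,D_k)=\Phi u_k$. Under this law, $\Ec_1$ does not occur.

The number of integer vectors with $\|z\|_1\le2d$ is at most $\binom{2NT+2d}{2d}\le(3N/\e)^{4\e T}$. Thus $\P(\Ec_2)\le e^{-\sqrt T}$. Since $P'<P$, the law of large numbers gives $\P(\Ec_3)\to0$.

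It remains to bound $\Ec_4$ uniformly in $g$. Let $f(g)$ be its conditional probability given the dictionaries and $u_1,\ldots,u_K$, when the codewords are sent without truncation. For fixed $g$, the errors in the $T$ blocks are independent, lie in $[0,2K]$, and have mean at most $\e$. By Hoeffding's inequality,
\[
\E f(g)\le\exp\bigl(-\e^2T/(2K^2)\bigr).
\]
If $\Gc$ is finite, a union bound gives $\E\max_gf(g)\to0$. If $\Gc=\T$, recall that the decoder does not depend on $g$. Outside $\Ec_3$, Pinsker's inequality gives
\[
|f(g)-f(g')|\le K\sqrt{nP}\,\max_k|g_k-g_k'| .
\]
A $(1/n)$-net of $\T^K$ needs at most $(7n)^K$ points, so
\[
\E\Bigl[1_{\Ec_3^c}\sup_gf(g)\Bigr]\le(7n)^K\exp\bigl(-\e^2T/(2K^2)\bigr)+K\sqrt{P/n}\to0 .
\]
Therefore $\sup_gP_e^{(n)}(g)$ tends to zero on average over the random code, and hence for some sequence of deterministic codes.
\end{IEEEproof}

We now combine Lemma~\ref{lem:dict} with Proposition~\ref{prop:inner}, taking $P'=(1-1/K)P$ on the Gaussian channel. In every case of Theorems~\ref{thm:main} and~\ref{thm:ff} we have $\ell\to\infty$, so
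\[
KC_K\ge(1-o(1))\frac{2+\gamma}{1+2\gamma}\,C_0 .
\]
In both Gaussian cases, $C_0\sim\log(1+KP)$. Letting $\gamma\to0$ proves \eqref{eq:low} and the achievability part of Theorem~\ref{thm:ff}.

\section{An Outer Bound}
\label{sec:outer}
We use the following standard fact. If $V_1,\ldots,V_r$ are conditionally independent given $M$, then
\begin{equation}
\label{eq:sub}
I(M;V_1,\ldots,V_r)\le\sum_{i=1}^rI(M;V_i).
\end{equation}
Our observations take values in the group $\Fq^m\times\mathbb{C}^n$. The first coordinate records the sum of the messages of the senders that are present, and the second records the sum of their signals.

For a given code and $G\sim\mu^K$, let $\Delta=H(S|Y,G)$. By Fano's inequality,
\begin{equation}
\label{eq:fano}
\Delta\le\log2+nR\,\E P_e^{(n)}(G).
\end{equation}

\begin{proposition}
\label{prop:outer}
Suppose that $\int|g|^2\,d\mu\le1$, and that there is a pair $(G',G'')$ such that $G'$, $G''$, and $G'+G''$ all have distribution $\mu$. Then every computation code satisfies
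\begin{equation}
\label{eq:outer}
K(nR-\Delta)\le2n\log(1+2KP)+2\Delta .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $(G_j',G_j'')$, $j\in[K]$, be independent copies of the pair, and let $Z'$ and $Z''$ be independent $\CN(0,I_n/2)$ vectors. All information measures below are conditioned on the gains. Define
\[
U_k=\Bigl(\sum_{j\le k}M_j,\ \sum_{j\le k}G_j'X_j+Z'\Bigr),\qquad
V_k=\Bigl(\sum_{j\ge k}M_j,\ \sum_{j\ge k}G_j''X_j+Z''\Bigr).
\]
Sender $k$ appears in both, so $U_k+V_k=(S+M_k,\tilde Y)$. Here $\tilde Y$ is the output of \eqref{eq:ch} for the gain vector
\[
(G_1',\ldots,G_{k-1}',\,G_k'+G_k'',\,G_{k+1}'',\ldots,G_K''),
\]
which has distribution $\mu^K$. In particular, $H(S|\tilde Y)=\Delta$. Thus,
\begin{align}
nR-\Delta&\overset{(a)}{\le}nR-H(M_k|S+M_k,\tilde Y)\notag\\
&=I(M_k;U_k+V_k)\notag\\
&\overset{(b)}{\le}I(M_k;U_k)+I(M_k;V_k),\label{eq:two}
\end{align}
where $(a)$ holds because $M_k$ is determined by $S+M_k$ and $S$, and $(b)$ holds by \eqref{eq:sub}, since $U_k$ and $V_k$ are conditionally independent given $M_k$.

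We now sum over $k$. Write $U_K=(S,Y')$. Then
\begin{align}
\sum_{k=1}^KI(M_k;U_k)&=\sum_{k=1}^KI(M_k;U_K|M_{k+1},\ldots,M_K)\notag\\
&=I(M_1,\ldots,M_K;Y')+H(S|Y')\notag\\
&\overset{(c)}{\le}n\log(1+2KP)+\Delta .\label{eq:chain}
\end{align}
To justify $(c)$, note that the inputs are independent, so the received signal has total variance at most $nP\sum_j|G_j'|^2$. The Gaussian maximum entropy bound and Jensen's inequality then bound the first term. The second term is at most $\Delta$ because adding independent noise to $Y'$ produces a legitimate channel output.

The same bound holds for $\sum_kI(M_k;V_k)$, by the chain rule in the opposite order. Summing \eqref{eq:two} over $k$ gives \eqref{eq:outer}.
\end{IEEEproof}

If $\mu$ is invariant under rotation by $\pi/3$, we can take $G'=e^{\ii\pi/3}G_1$ and $G''=e^{-\ii\pi/3}G_1$. Applying this to the uniform distribution on $\T_6$, and using \eqref{eq:order} and \eqref{eq:fano}, proves \eqref{eq:up} and completes the proof of Theorem~\ref{thm:main}.

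For Theorem~\ref{thm:ff}, we drop the noise and replace $n\log(1+2KP)$ in \eqref{eq:chain} by $n\log|\F|$. In the first case, let $G_1$ be uniform on $\F^*$, and take $G'=\alpha G_1$ and $G''=(1-\alpha)G_1$ for any $\alpha\in\F\setminus\{0,1\}$. In the second case, the two copies of $X_k$ cancel:
\[
U_k+V_k=(A+2M_k,\ W),\qquad A=\sum_{j\ne k}M_j,\quad W=\sum_{j\ne k}X_j .
\]
Since $2$ is invertible in $\Fq$,
\[
H(M_k|U_k+V_k)\le H(A|W)=H(S|Y,M_k)\le\Delta .
\]
So \eqref{eq:two} holds again, which completes the proof of Theorem~\ref{thm:ff}.

\begin{remark}
Proposition~\ref{prop:outer} covers Rayleigh fading, and the error probability need not vanish. If it tends to $\e$, as in the outage formulation of~\cite{NG11}, then
\[
\bigl((1-\e)K-2\e\bigr)R\le2\log(1+2KP).
\]
The proof also applies if the gains vary within the block, provided that the law of each sender's gain sequence is invariant under a common rotation by $\pi/3$.
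\end{remark}

\begin{remark}
In~\cite{SLK}, the receiver computes a sum of finite-field codewords, each of which determines its message. The proof of Proposition~\ref{prop:outer} applies to that formulation as well, with the codewords in place of the messages in the first coordinates of $U_k$ and $V_k$.
\end{remark}

\section{Small Phase Errors and Adaptive Coefficients}
\label{sec:ext}
In this section, we consider two ways in which a system might escape Theorem~\ref{thm:main}. The senders might synchronize approximately, or the receiver might adapt the desired combination to the phases. In both cases the computation gain remains bounded.

\subsection{Small Phase Errors}
When the gains are close to one, two copies of a signal cannot look like one, but $r$ copies can look like $r-1$.

\begin{definition}
A distribution $\mu$ admits an \emph{$(r,c)$ relation}, $r\ge2$, if there are random variables $\Gamma_1,\ldots,\Gamma_r$ and $\Gamma_1',\ldots,\Gamma_{r-1}'$, each with distribution at most $c\mu$, such that $\sum_i\Gamma_i=\sum_i\Gamma_i'$ almost surely.
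\end{definition}

\begin{theorem}
\label{thm:rel}
If $\int|g|^2\,d\mu\le1$ and $\mu$ admits an $(r,c)$ relation, then for every $K$ and $P$,
\[
C_K(P,\mu)\le\frac{2cr^2}{K}\log(1+KP).
\]
\end{theorem}

\begin{IEEEproof}
Take the variables of the relation to be independent of everything else, and condition throughout on them and on $G$. Fix $k$ and let
\[
A=\sum_{j\ne k}M_j,\qquad W=\sum_{j\ne k}G_jX_j+Z,\qquad O=W+X_k\sum_{i=1}^r\Gamma_i .
\]
For every integer $s$,
\[
I_s:=I(M_k;A+sM_k,O)=I(M_k;O)+H(A+sM_k|O)-H(A|W).
\]
Now $H(A|W)=H(S|Y,M_k)\le\Delta$, and $M_k$ is the difference of $A+rM_k$ and $A+(r-1)M_k$. Hence
\begin{equation}
\label{eq:rr}
I_r+I_{r-1}\ge2I(M_k;O)+H(M_k|O)-2\Delta\ge nR-2\Delta .
\end{equation}

We next bound $I_r$. Let $t=\lceil K/r\rceil$, so that $r(t-1)\le K-1$. Choose disjoint sets $T_1,\ldots,T_r\subseteq[K]\setminus\{k\}$ of size $t-1$. Split $Z$ into independent parts $Z_1,\ldots,Z_r\sim\CN(0,I_n/r)$, and set
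\[
V_i=\Bigl(M_k+\sum_{j\in T_i}M_j,\ \Gamma_iX_k+\sum_{j\in T_i}G_jX_j+Z_i\Bigr).
\]
The pair $(A+rM_k,O)$ equals $\sum_iV_i$ plus an independent contribution from the remaining senders. By \eqref{eq:sub}, $I_r\le\sum_iI(M_k;V_i)$.

For a permutation $\pi$ of $[K]$, let
\[
U_j=\Bigl(\sum_{i\le j}M_{\pi(i)},\ \sum_{i\le j}G_{\pi(i)}X_{\pi(i)}+Z_1\Bigr),
\]
and let $d_j$ be the average of $I(M_{\pi(j)};U_j)$ over all $\pi$. Adding an independent sender to an observation cannot increase information, so $d_j$ is nonincreasing in $j$. The argument for \eqref{eq:chain} then gives
\[
td_t\le d_1+\cdots+d_t\le n\log(1+rtP)+\Delta .
\]
Now let $k,T_1,\ldots,T_r$ be chosen uniformly at random. Since $\Gamma_i$ has distribution at most $c\mu$, the average of $I(M_k;V_i)$ is at most $cd_t$. The average of $I_r$ is therefore at most
\[
cr^2\,\frac{n\log(1+rtP)+\Delta}{rt}\le cr^2\,\frac{n\log(1+KP)+\Delta}{K},
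\]
because $rt\ge K$ and $\log(1+xP)/x$ decreases in $x$.

The same argument with $\Gamma_1',\ldots,\Gamma_{r-1}'$ gives this bound for $I_{r-1}$ too. Substituting into \eqref{eq:rr} and using \eqref{eq:fano} completes the proof.
\end{IEEEproof}

\begin{corollary}
Let $\mu$ be the distribution of $e^{\ii\Theta}$, where $\Theta$ is uniform on $[-\sigma,\sigma]$ and $0<\sigma\le\pi$. Then for every $K$ and $P$,
\[
\frac1K\log(1+KP)\le C_K(P,\mu)\le36\Bigl(\frac{\pi}{\sigma}\Bigr)^4\,\frac1K\log(1+KP).
\]
\end{corollary}

\begin{IEEEproof}
Time division gives the lower bound. For the upper bound, let $r$ be the least even integer with $r\ge\pi^2/\sigma^2$, so that $r\le3\pi^2/\sigma^2$. Since $1-\cos(\sigma/2)\ge\sigma^2/\pi^2\ge1/r$, there is $\phi\in[0,\sigma/2]$ with $r\cos\phi=r-1$. Let $\Theta'$ be uniform on $[-\sigma/2,\sigma/2]$. Take half of the $\Gamma_i$ equal to $e^{\ii(\Theta'+\phi)}$, the other half equal to $e^{\ii(\Theta'-\phi)}$, and every $\Gamma_i'$ equal to $e^{\ii\Theta'}$. This is an $(r,2)$ relation.
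\end{IEEEproof}

\subsection{Adaptive Coefficients}
In compute--forward, the receiver picks its combination after seeing the channel~\cite{NG11}. Call a rate \emph{adaptively achievable} if there are encoders such that, for every $g\in\T^K$, the receiver can decode $\sum_ka_k(g)M_k$ for some $a(g)\in(\Fq^*)^K$, with a probability of error that vanishes uniformly in $g$.

\begin{theorem}
\label{thm:adapt}
Every adaptively achievable rate satisfies $R\le(4/K)\log(1+2KP)$.
\end{theorem}

The proof is given in Appendix~\ref{app:adapt}. Its additional ingredient is that the circle is connected. If the coefficient of a sender changes as its phase turns, then at the point of change two combinations are decodable, and their difference reveals that sender's message.

\section{Discussion}
We have found the many-user value of computation under phase uncertainty, but several gaps remain. The bounds \eqref{eq:up} and \eqref{eq:low} differ by $3$~dB because the converse divides the noise between two observations. We expect the limit of $KC_K(Q/K,\T)$ to be $2\log(1+Q)$ for large $Q$, but have not proved it. When $P$ is fixed and the phases fill the whole circle, we know only that the gain lies between $1$ and $2+o(1)$. In that regime the output also reveals information about the phase of each dictionary word, which consumes capacity. With adaptive coefficients, the limiting gain in the first case of Theorem~\ref{thm:main}, with $KP\to\infty$, lies between $2$ and $4$.

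For fixed $K$, Proposition~\ref{prop:outer} places the degrees of freedom of a prescribed sum between $1/K$ and $2/K$ for arbitrary codes. This does not settle the question of Niesen and Whiting~\cite{NW}, whose relays may decode arbitrary functions and need to succeed only for almost all gains. Whether the factor of two persists for few senders at high power is open.

\appendices
\section{Proof of Lemma~\ref{lem:dict}}
\label{app:dict}
Fix $g$ and condition on $J_1,\ldots,J_K$. Let $\kappa=K-|\{J_1,\ldots,J_K\}|$. This is at most the number of pairs of senders with equal indices, so $\E\kappa\le K^{-\gamma}$. Put $w_j=\sum_{k\colon J_k=j}g_k$, so that the noiseless output is $\sum_jw_jc_j$.

An index chosen $b\ge2$ times contributes $b-1$ to $\kappa$. Hence $\|v-1_{\hat B}\|_1\le2\kappa$ if $\hat B$ is the support of $w$, and $\|v-1_{\hat B}\|_1\le2K$ always. In cases 2 and 3 it therefore suffices to recover $w$ with probability of error $o(1/K)$ and to return its support.

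In the Gaussian cases we use the identity
\begin{equation}
\label{eq:mgf}
\E\exp\Bigl(-\tfrac12\bigl(|U+Z|^2-|Z|^2\bigr)\Bigr)=\E e^{-|U|^2/4}=\frac1{1+\rho/4},
\end{equation}
for independent scalars $U\sim\CN(0,\rho)$ and $Z\sim\CN(0,1)$.

\emph{Case 3.} The number of vectors in $\F^N$ with at most $K$ nonzero entries is at most $\binom NK|\F|^K=K^{(1+\gamma+o(1))K}$. Each such vector other than $w$ produces the same output as $w$ with probability $|\F|^{-\ell}\le K^{-(1+2\gamma)K}$. The union bound gives the claim.

\emph{Case 2.} Let $\Wc$ be the set of all possible vectors $w$. Each is a sum of $K$ terms drawn from $6N$ possibilities, so
\[
|\Wc|\le\binom{6N+K}{K}=K^{(1+\gamma+o(1))K}.
\]
The decoder minimizes $\|Y-\sum_jw_j'c_j\|$ over $w'\in\Wc$. By \eqref{eq:mgf} and Markov's inequality, a vector $w'$ with $\|w-w'\|^2=t$ does at least as well as $w$ with probability at most $(1+tQ/(4K))^{-\ell}$.

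Every entry of $w-w'$ has the form $a\xi+b\xi e^{\ii\pi/3}$ with $\xi\in\T_6$ and integers $a,b\ge0$. Its squared modulus is $a^2+ab+b^2\ge a+b$. Thus $t$ is an integer, and at most $(6N+1)^t\le(13K^{2+\gamma})^t$ vectors $w'$ lie at squared distance $t$ from $w$.

For $t\le K/3$, concavity gives $\log(1+tQ/(4K))\ge3tC_0/K$. These vectors contribute at most
\[
\sum_{t\ge1}\bigl(13K^{2+\gamma}K^{-3(1+2\gamma)}\bigr)^t=o(1/K).
\]
The vectors with $t>K/3$ contribute at most $|\Wc|K^{-(1+2\gamma)K}=o(1/K)$.

\emph{Case 1.} We use the subspace projection decoder of~\cite{Wain,KP}. For $B\subseteq[N]$, let $\Pi_B$ be the orthogonal projection onto the orthogonal complement of the span of $\{c_j\colon j\in B\}$. The decoder returns a set $\hat B$ of size $K$ that minimizes $\|\Pi_{\hat B}Y\|$.

Extend $\{J_1,\ldots,J_K\}$ to a fixed set $A$ of size $K$, and let $\hat t=|A\setminus\hat B|$. Then $\|v-1_{\hat B}\|_1\le2\kappa+2\hat t$, so it suffices to show that $\E\hat t\to0$.

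Set $\theta=10^{-3}$, $\eta=\gamma\theta/5$, and $L=\ell-K$. Since $C_0=o(\log K)$, we have $\ell/K\to\infty$ and, for large $K$,
\begin{equation}
\label{eq:L}
LC_0\ge(1+3\gamma/2)K\log K .
\end{equation}
Consider a set $B$ of size $K$ with $|A\setminus B|=t\ge\max\{1,2\kappa/\eta\}$. At most $2\kappa$ indices in $A$ have $|w_j|\ne1$. Hence $U=\sum_{j\in A\setminus B}w_jc_j$ is distributed as $\CN(0,\rho I_\ell)$ with
\[
\rho\ge(1-\eta)tQ/K .
\]
We bound the probability of $\hat B=B$ in two ways, according to the size of $t$.

\emph{Few errors, $t\le\theta K$.} If $\hat B=B$, then
\[
\|\Pi_B(U+Z)\|^2=\|\Pi_BY\|^2\le\|\Pi_AY\|^2\le\|\Pi_{A\cap B}Z\|^2 .
\]
The vectors $U$ and $Z$ are independent of $(c_j)_{j\in B}$. Choose an orthonormal basis of the range of $\Pi_{A\cap B}$, which has dimension $L+t$, whose first $L$ vectors span the range of $\Pi_B$. In this basis the inequality reads
\[
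\sum_{i\le L}\bigl(|U_i+Z_i|^2-|Z_i|^2\bigr)\le\sum_{L<i\le L+t}|Z_i|^2 .
\]
By \eqref{eq:mgf} and $\E e^{|Z_i|^2/2}=2$, it has probability at most $2^t(1+\rho/4)^{-L}$. Moreover,
\[
\log(1+\rho/4)\overset{(a)}{\ge}\frac{t}{\theta K}\log\bigl(1+\theta(1-\eta)Q/4\bigr)\overset{(b)}{\ge}\frac{3t}{K}C_0 .
\]
Here $(a)$ holds by concavity. Inequality $(b)$ holds at $Q=49$, where it follows from $12.1>3\log50$. It then holds for all $Q\ge49$, because $\log(1+aQ)/\log(1+Q)$ increases in $Q$ when $0<a<1$.

There are at most $(KN)^t$ sets $B$. By \eqref{eq:L}, for large $K$,
\begin{equation}
\label{eq:few}
\P(\hat t=t)\le\bigl(4K^{3+\gamma}K^{-3(1+3\gamma/2)}\bigr)^t\le K^{-3\gamma t}.
\end{equation}

\emph{Many errors, $t>\theta K$.} For $A'\subseteq A$, put $\rho(A')=P'\sum_{j\in A\setminus A'}|w_j|^2$. Let $\Ec$ be the event that $\|Z\|^2>(1+\eta)\ell$, or that
\[
\|\Pi_{A'}Y\|^2<(1-\eta)(1+\rho(A'))\ell\quad\text{for some }A'\subseteq A .
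\]
The variable $\|\Pi_{A'}Y\|^2/(1+\rho(A'))$ is a sum of at least $L=(1-o(1))\ell$ independent unit exponentials. The Chernoff bound therefore gives $\P(\Ec)\le(2^K+1)e^{-\beta\ell}$ for some $\beta=\beta(\eta)>0$. This is at most $e^{-K}$ for large $K$.

Outside $\Ec$, the event $\hat B=B$ implies
\[
\frac{\|\Pi_BY\|^2}{\|\Pi_{A\cap B}Y\|^2}\le\frac{1+\eta}{(1-\eta)(1+\rho)}\le e^{4\eta}(1+Q)^{-t/K}\le x:=(1+Q)^{-(1-\gamma/4)t/K}.
\]
The second step uses $1+tQ/K\ge(1+Q)^{t/K}$, and the third uses $4\eta\le\gamma\theta C_0/4$.

Given $Y$ and $(c_j)_{j\in A}$, the vectors $\Pi_{A\cap B}c_j$, $j\in B\setminus A$, span a uniformly random $t$-dimensional subspace of a space of dimension $L+t$. The ratio on the left therefore has the $\mathrm{Beta}(L,t)$ distribution. It is at most $x$ with probability at most
\[
\binom{L+t-1}{t-1}x^L\le\binom{\ell}{t}K^{-(1+6\gamma/5)t},
\]
where we used \eqref{eq:L} and $(1-\gamma/4)(1+3\gamma/2)\ge1+6\gamma/5$. Since $t>\theta K$,
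\[
\binom Kt\binom Nt\binom\ell t\le\Bigl(\frac{e^3N\ell}{\theta^3K^2}\Bigr)^t\le K^{(1+\gamma+o(1))t}.
\]
Hence, for large $K$,
\begin{equation}
\label{eq:many}
\P(\hat t=t,\ \Ec^c)\le K^{-\gamma t/10}.
\end{equation}

The bounds \eqref{eq:few} and \eqref{eq:many} are uniform in $g$ and $J_1,\ldots,J_K$. Together they give
\[
\E\hat t\le\frac{2\E\kappa}{\eta}+\sum_{t\ge1}tK^{-\gamma t/10}+Ke^{-K}\to0 ,
\]
which completes the proof.

\section{Proof of Theorem~\ref{thm:adapt}}
\label{app:adapt}
Let $R>0$ be adaptively achievable. By Fano's inequality, for every $\e\in(0,1)$ and large $n$, the code satisfies
\[
H\Bigl(\sum_ka_k(g)M_k\Bigm|Y\Bigr)\le\e nR\quad\text{for all }g\in\T^K .
\]
Put $\tau=K\sqrt\e$. For $g^k=(g_1,\ldots,g_k)$, define
\[
Y(g^k)=\sum_{j\le k}g_jX_j+Z',\qquad Z'\sim\CN(0,I_n/2).
\]
For a subspace $W\subseteq\Fq^k$, let $h(W|g^k)$ be the conditional entropy of the family $(\sum_jb_jM_j)_{b\in W}$ given $Y(g^k)$, divided by $nR$. For a vector $b$, write $h(b|g^k)$ for the value on its span.

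The function $h$ is monotone and subadditive in $W$. It is continuous in $g^k$, since $Y(g^k)$ is a finite Gaussian mixture. Let $\pi$ delete the last coordinate. Revealing $M_k$ shows that
\begin{equation}
\label{eq:proj}
h(\pi W|g^{k-1})\le h(W|g^k).
\end{equation}
In particular, for every $g$ and $k$, the first $k$ coefficients $a^k$ of $a(g)$ satisfy
\begin{equation}
\label{eq:prefix}
h(a^k|g^k)\le\e .
\end{equation}

Let $u_k$ be the $k$-th unit vector, and define
\begin{align*}
\delta(g^k)&=1-h(u_k|g^k)=I(M_k;Y(g^k))/(nR),\\
\Psi(g^k)&=\max_W\bigl\{\dim W-h(W|g^k)/\sqrt\e\bigr\},\\
\rho(g^k)&=2\delta(g^k)-\Psi(g^k)+\Psi(g^{k-1}),
\end{align*}
with $\Psi(g^0)=0$. Roughly, $\Psi$ counts the independent decodable combinations. Since $\Psi\ge0$, every maximizer $W$ has $h(W|g^k)\le\tau$.

If $u_k\notin W$, then $\dim\pi W=\dim W$, and \eqref{eq:proj} gives $\Psi(g^k)\le\Psi(g^{k-1})$. If $u_k\in W$, then $\delta(g^k)\ge1-\tau$ and $\Psi(g^k)\le\Psi(g^{k-1})+1$. In both cases,
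\begin{equation}
\label{eq:rd}
\rho(g^k)\ge\delta(g^k)-\tau .
\end{equation}

Now choose $\bar g_1,\ldots,\bar g_K$ in this order, each $\bar g_k$ maximizing $\rho(\bar g^{k-1},\cdot)$ over $\T$. Let $\rho_k'$ be the maximum value. By the chain rule, as in \eqref{eq:chain},
\begin{equation}
\label{eq:rsum}
\sum_k\rho_k'\le2\sum_k\delta(\bar g^k)\le\frac{2\log(1+2KP)}{R}.
\end{equation}

\begin{lemma}
\label{lem:const}
Suppose that $\rho_k'<1-4\tau$, and that $b\in\Fq^{k-1}$ satisfies $h(b|\bar g^{k-1})\le\e$. Then for each $\xi\in\T$ there is exactly one $\lambda\in\Fq$ with $h((b,\lambda)|\bar g^{k-1},\xi)\le\tau$, and it does not depend on $\xi$.
\end{lemma}

\begin{IEEEproof}
Fix $\xi$, let $g^k=(\bar g^{k-1},\xi)$, and let $W$ attain $\Psi(g^k)$. By \eqref{eq:rd}, $\delta(g^k)<1-3\tau$, so $u_k\notin W$. By the definition of $\rho$,
\[
\Psi(g^k)>\Psi(\bar g^{k-1})-1+4\tau .
\]
If $b\notin\pi W$, then the subspace spanned by $\pi W$ and $b$ shows that
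\[
\Psi(\bar g^{k-1})\ge\Psi(g^k)+1-\sqrt\e ,
\]
which is a contradiction. So $(b,\lambda)\in W$ for some $\lambda$, and this $\lambda$ has the required property.

If two values of $\lambda$ had the property, then $h(u_k|g^k)\le2\tau$, contrary to $\delta(g^k)<1-3\tau$. Thus the sets of phases $\xi$ associated with the different values of $\lambda$ form a finite partition of $\T$ into closed sets. Since $\T$ is connected, only one of them is nonempty.
\end{IEEEproof}

Repeat the construction with the senders in reverse order and with an independent noise $Z''$. This gives phases $\tilde g_K,\ldots,\tilde g_1$ and values $\rho_k''$, for which \eqref{eq:rd}, \eqref{eq:rsum}, and Lemma~\ref{lem:const} hold in mirrored form. We claim that
\begin{equation}
\label{eq:claim}
\rho_k'+\rho_k''\ge1-5\tau\quad\text{for every }k .
\end{equation}

Suppose not. By \eqref{eq:rd}, both terms are at least $-\tau$, so both are less than $1-4\tau$. Let
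\[
g=(\bar g_1,\ldots,\bar g_{k-1},1,\tilde g_{k+1},\ldots,\tilde g_K),\qquad a=a(g).
\]
By \eqref{eq:prefix}, Lemma~\ref{lem:const} applies to $b=a^{k-1}$, and the choice $\xi=1$ shows that $\lambda=a_k$. The same holds in reverse order. Consider the observations
\[
Y'=\sum_{j<k}\bar g_jX_j+e^{\ii\pi/3}X_k+Z',\qquad
Y''=e^{-\ii\pi/3}X_k+\sum_{j>k}\tilde g_jX_j+Z''.
\]
By Lemma~\ref{lem:const}, and because $Y'+Y''$ is the channel output for $g$,
\begin{gather*}
H\Bigl(\sum_{j\le k}a_jM_j\Bigm|Y'\Bigr)\le\tau nR,\qquad
H\Bigl(\sum_{j\ge k}a_jM_j\Bigm|Y''\Bigr)\le\tau nR,\\
H\Bigl(\sum_ja_jM_j\Bigm|Y'+Y''\Bigr)\le\e nR .
\end{gather*}
The first two sums minus the third equal $a_kM_k$, and $a_k\ne0$. Hence $H(M_k|Y',Y'')\le3\tau nR$. By \eqref{eq:sub},
\[
I(M_k;Y')+I(M_k;Y'')\ge(1-3\tau)nR .
\]
By \eqref{eq:rd} and the maximality of $\rho_k'$ and $\rho_k''$, this gives $\rho_k'+\rho_k''\ge1-5\tau$, a contradiction. So \eqref{eq:claim} holds.

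Summing \eqref{eq:claim} over $k$ and using \eqref{eq:rsum} in both orders yields
\[
K(1-5\tau)R\le4\log(1+2KP).
\]
Letting $\e\to0$ completes the proof.

\end{document}
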